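\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dist}{{\rm d}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Counting double cosets in fftp groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the growth series of the double cosets of two quasi-convex subgroups of a hyperbolic group is rational, for every finite generating set and with a denominator that does not depend on the subgroups. The proof develops Antol\'in's weighted count of geodesics in graphs with the falsification by fellow traveler property (fftp). We also obtain rationality for contracting subgroups of fftp groups, one of them torsion-free, and for quasi-convex subgroups of right-angled Artin and Coxeter groups. In contrast with the case of single cosets, fftp and convexity alone are not enough: a lattice in a product of two trees can have a convex commensurated subgroup whose double coset series is irrational.
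\end{abstract}

\maketitle

\section{Introduction}

Cannon \cite{Cannon} discovered that the elements of a cocompact group of hyperbolic isometries fall into finitely many types, and deduced that its growth series is a rational function. The argument applies to all word hyperbolic groups, and Neumann and Shapiro \cite{NS} carried it out for Cayley graphs with the \emph{falsification by fellow traveler property} (fftp). Epstein, Iano-Fletcher and Zwick \cite{EIZ} and Calegari and Fujiwara \cite{CF} passed from counting vertices to counting finite subgraphs.

Antol\'in \cite{Ant} extended the method to infinite subgraphs, and so to cosets. He showed that the Schreier graph of a subgroup with bounded projections in an fftp group has rational growth. His idea is to avoid choosing representatives. All geodesics are counted, each one weighted by reciprocals of multiplicities, and a finite automaton is able to read those multiplicities.

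The subject of this paper is the two-sided problem. Let $G$ be a group with a finite symmetric generating set $X$, and let $H,K$ be subgroups. The length $|HgK|$ of a double coset is the least length of its elements. Let $d_n$ be the number of double cosets of length $n$, and put
$$D_{H,K}(t)=\sum_{n\geq0}d_nt^n\in\Z[[t]].$$
The study of these series was proposed by Grigorchuk and de la Harpe \cite{GH}. A natural case is that of Hecke pairs, where $H=K$ is commensurated by $G$.

For hyperbolic $G$, Gitik and Rips \cite{GR} proved that arbitrary finitely generated subgroups can reproduce the growth of any finitely presented group. They also proved that for quasi-convex subgroups of infinite index, the number of double cosets of length at most $n$ is comparable to the size of the ball of radius $n$. Han, Yang and Zou \cite{HYZ} extended this estimate to groups with contracting elements. In free groups, Frenkel and Remeslennikov \cite{FR} studied double cosets by means of automata. As far as we know, it has remained open whether $D_{H,K}$ is rational for quasi-convex subgroups of hyperbolic groups. We show that it is.

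\begin{thmx}\label{thm:A}
Let $G$ be a hyperbolic group and $X$ a finite symmetric generating set.
\begin{enumerate}
\item There is a non-zero polynomial $Q_X(t)$ such that $Q_X(t)D_{H,K}(t)$ is a polynomial for all quasi-convex subgroups $H,K\leqslant G$.
\item Suppose that $G$ is non-elementary, with growth rate $\lambda$. There are $p\geq1$ and $\lambda_1<\lambda$, depending only on $(G,X)$, such that for all quasi-convex $H,K$,
$$d_n=c_{n\bmod p}\,\lambda^n+O(\lambda_1^n)$$
for some constants $c_0,\dots,c_{p-1}\geq0$. If $H$ and $K$ have infinite index, these constants are not all zero.
\end{enumerate}
\end{thmx}

The case $K=\{1\}$ of (1) is in \cite{Ant}. That paper counts translates of one fixed subgraph, and double cosets are not of this form: they are orbits of \emph{pairs} of cosets. Two shortest elements of $HgK$ can differ at both ends simultaneously. Moreover, the number of shortest elements depends on $H\cap gKg^{-1}$, which is not determined by the two ends of a word for $g$.

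Our next two results do not assume hyperbolicity. The terms are defined in Section~\ref{sec:not}.

\begin{thmx}\label{thm:B}
Suppose that the Cayley graph $\ga(G,X)$ has fftp. Let $H$ be a contracting subgroup, and let $K$ be a quasi-convex subgroup with bounded projections. If $H$ or $K$ is torsion-free, then $D_{H,K}(t)$ is rational.
\end{thmx}

\begin{thmx}\label{thm:C}
Let $G$ be a finitely generated right-angled Artin or Coxeter group with its standard generating set. There is a non-zero polynomial $Q(t)$ such that $Q(t)D_{H,K}(t)$ is a polynomial for all quasi-convex subgroups $H,K\leqslant G$.
\end{thmx}

In all three theorems the Cayley graph has fftp and the subgroups have bounded projections. These two hypotheses suffice for single cosets, so one might expect them to suffice for double cosets. They do not, even for Hecke pairs.

\begin{thmx}\label{thm:D}
There is a group $G$ whose Cayley graph, for some finite generating set, is the $1$-skeleton of a product of two trees, and there is a convex commensurated subgroup $K\leqslant G$ such that $D_{K,K}(t)$ is not rational.
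\end{thmx}

In Section~\ref{sec:automaton} we build a two-sided version of the fftp automaton and attach Antol\'in's weights to it. Each positive result then comes from a second choice of weights, which gives every double coset total mass one. Section~\ref{sec:ex} contains applications to hyperbolic $3$-manifolds and to relatively hyperbolic groups.

\section{Notations, conventions and definitions}\label{sec:not}

Throughout, $X$ is a finite symmetric generating set of $G$ with $1\notin X$. We write $\ga=\ga(G,X)$ for the Cayley graph, $\dist$ for its metric and $|g|=\dist(1,g)$. The ball and the sphere of radius $n$ about $1$ are $B_n$ and $S_n$. For a non-empty subset $Z\subseteq G$, let $|Z|$ be the least length of an element of $Z$. Thus $|HgK|=\dist(H,gK)$. Cardinalities are denoted by $\sharp$.

A word $w$ of length $\ell(w)$ labels a path starting at $1$. Its $i$th vertex is $w(i)$, and $w(i)$ is the endpoint when $i\geq\ell(w)$.

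The graph $\ga$ has \emph{fftp with constant $M$} if for every non-geodesic word $w$ there is a shorter word $v$ for the same element with $\dist(w(i),v(i))\leq M$ for all $i$. This synchronous form is equivalent to the original asynchronous one \cite{Elder}. Hyperbolic graphs and $1$-skeleta of CAT(0) cube complexes have fftp; see \cite[Section 7]{Ant}.

\subsection{Projections}
Let $\pi_Z(x)$ be the set of points of $Z$ nearest to $x$. The set $Z$ is
\begin{itemize}
\item \emph{$\sigma$-quasi-convex} if all vertices of all geodesics with endpoints in $Z$ lie within $\sigma$ of $Z$, and \emph{convex} if this holds with $\sigma=0$;
\item of \emph{$M$-bounded projections} if $\diam(\pi_Z(x)\cup\pi_Z(y))\leq M$ whenever $x,y$ are adjacent;
\item \emph{$C$-contracting} if, whenever $\diam(\pi_Z(x)\cup\pi_Z(y))>C$, every geodesic from $x$ to $y$ passes within $C$ of each point of $\pi_Z(x)\cup\pi_Z(y)$.
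\end{itemize}
The last condition is one of the usual forms of strong contraction; see \cite{ACT}.

\begin{lem}\label{lem:contracting}
A $C$-contracting set has $(2C+1)$-bounded projections and is $3C$-quasi-convex.
\end{lem}

\begin{proof}
The first claim is the definition applied to an edge. For the second, let $z$ lie on a geodesic from $x\in Z$ to $y\in Z$, and let $p\in\pi_Z(z)$. Either $\dist(x,p)\leq C$, or the subpath from $x$ to $z$ passes within $C$ of $p$. In both cases that subpath has a vertex within $C$ of $p$, and the same holds for the subpath from $z$ to $y$. These two vertices are at most $2C$ apart and $z$ lies between them, so $\dist(z,p)\leq3C$.
\end{proof}

\subsection{Regular languages}
Our automata are finite and deterministic, with input alphabet $X$. Two words $w,w'$ have the same \emph{syntactic class} for a language $L$ if $uwv\in L\Leftrightarrow uw'v\in L$ for all words $u,v$. A regular language has finitely many syntactic classes, and they are the states of an automaton. We will use the following result.

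\begin{thm}[{\cite[Section 6]{Ant}}]\label{thm:Ant}
Suppose that $\ga$ has fftp and that the subgroup $H$ has bounded projections. Then $\{w\mid\ell(w)=|Hw|\}$ and $\{w\mid\ell(w)=|wH|\}$ are regular languages.
\end{thm}

For $H=\{1\}$ this is the regularity of the language of geodesics \cite{NS}.

\section{The two-sided fftp automaton}\label{sec:automaton}

In this section $\ga$ has fftp with constant $M$.

\begin{defn}
A function $F$ on $G$ is \emph{readable} if there is an automaton such that, for every $g$ and every geodesic word $w$ for $g$, the state reached after reading $w$ determines $F(g)$.
\end{defn}

A readable function takes finitely many values. By running automata in parallel, we see that any function of finitely many readable functions is readable. For fixed $n$, the condition $|g|\geq n$ is readable.

\subsection{Two-sided types}
The \emph{two-sided $N$-type} of $g$ is the function
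$$\tau_N(g)\colon B_N\times B_N\to\Z,\qquad(a,b)\mapsto|agb|-|g|.$$
Setting $a=1$ gives Cannon's $N$-type. The following construction adds one parameter to the automaton of \cite{NS,Ant}.

\begin{prop}\label{prop:type}
For every $N$, the function $\tau_N$ is readable.
\end{prop}

\begin{proof}
Put $R=4NM+N$. Let $w$ be a geodesic word of length $n$ for $g$, and let $a\in B_N$, $c\in B_R$. Consider the sequences $y_1,\dots,y_n\in X\cup\{1\}$ for which the elements
$$c_i=(y_1\cdots y_i)^{-1}a\,w(i),\qquad0\leq i\leq n,$$
all lie in $B_R$ and satisfy $c_n=c$. Let $\phi_w(a,c)$ be the minimum of $\sum|y_i|-n$ over these sequences, or $\infty$ if there is none.

Since $y_1\cdots y_n=agc^{-1}$, the finite values of $\phi_w$ lie in $[-N-R,0]$. Hence only finitely many functions $\phi_w$ occur. If $wx$ is geodesic, with $x\in X$, then
$$\phi_{wx}(a,c')=\min\{\phi_w(a,c)+|y|-1\mid c\in B_R,\ y\in X\cup\{1\},\ y^{-1}cx=c'\}.$$
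So these functions, together with a fail state, are the states of an automaton. It remains to prove that for $a,b\in B_N$,
\begin{equation}\label{eq:type}
|agb|-|g|=\min_{c\in B_R}\bigl(\phi_w(a,c)+|cb|\bigr).
\end{equation}

The inequality $\leq$ holds because $agb=y_1\cdots y_n\,cb$. For the converse, concatenate a geodesic word for $a$, the word $w$ and a geodesic word for $b$. The result has length at most $|agb|+4N$. After at most $4N$ applications of fftp we obtain a geodesic word $v$ for $agb$ with $\dist(v(i),a\,w(i))\leq R$ for $0\leq i\leq n$. Take $y_i=v(i-1)^{-1}v(i)$ and $c=v(n)^{-1}ag$. Then $\sum|y_i|+|cb|=\ell(v)=|agb|$, which proves \eqref{eq:type}.
\end{proof}

\subsection{Weighted counting}
The next proof is Antol\'in's Markov random geodesic combing \cite[Section 4]{Ant}, run on an arbitrary automaton.

\begin{prop}\label{prop:count}
Let $F$ be readable. There are a square matrix $\mathbf A$ with non-negative rational entries, a vector $\mathbf u$, and a vector $\mathbf v_\kappa$ for each value $\kappa$ of $F$, such that
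$$\sharp\{g\in S_n\mid F(g)=\kappa\}=\mathbf u^T\mathbf A^n\mathbf v_\kappa\qquad(n\geq0).$$
In particular, each series $Z_\kappa(t)=\sum_{F(g)=\kappa}t^{|g|}$ becomes a polynomial when multiplied by $\det(I-t\mathbf A)$. If $G$ is infinite, the spectral radius of $\mathbf A$ is the growth rate of $G$.
\end{prop}

\begin{proof}
Take an automaton that reads both $F$ and $\tau_1$, and keep only the states reached by geodesic words. The state reached by a geodesic word for $g$ determines which $x\in X$ satisfy $|gx|=|g|+1$. It also determines the number
$$P(g)=\sharp\{x\in X\mid|gx|=|g|-1\}$$
of parents of $g$. Keep only the transitions that increase the length, and give each of them the weight $1/P$, where $P$ is read from its terminal state.

The paths from the initial state now spell exactly the geodesic words. Define the weight of a word to be the product of the weights along its path. We claim that the weights of the geodesic words for any $g$ add up to $1$. This is clear for $g=1$. For $g\neq1$, group the words by their last letter. There are $P(g)$ groups, and by induction on $|g|$ each has total weight $1/P(g)$.

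Let $\mathbf A$ be the weighted transition matrix, $\mathbf u$ the indicator vector of the initial state, and $\mathbf v_\kappa$ the indicator vector of the states giving the value $\kappa$. The formula follows, and $Z_\kappa(t)=\mathbf u^T(I-t\mathbf A)^{-1}\mathbf v_\kappa$. Finally, the entries of $\mathbf u^T\mathbf A^n$ add up to $\sharp S_n$, and every state is reached with positive weight. This identifies the spectral radius.
\end{proof}

\section{Marked bridges and proof of Theorem \ref{thm:A}}

Let $G$ be hyperbolic, and let $(x|y)_p$ denote the Gromov product. Fix an integer $\delta\geq1$ such that, for all vertices and all geodesics $[x,y]$,
\begin{equation}\label{eq:hyp}
(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta,\qquad\dist(p,[x,y])\leq(x|y)_p+\delta.
\end{equation}
Here the distance to a geodesic is the distance to its vertices. Put $R=3\delta$ and $n_0=15\delta$.

\begin{lem}\label{lem:chain}
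Suppose that $(x|q)_p\leq\delta$, $(p|y)_q\leq\delta$ and $\dist(p,q)\geq n_0$. Then every geodesic from $x$ to $y$ contains vertices $p',q'$, in this order, with $\dist(p,p')\leq R$ and $\dist(q,q')\leq R$.
\end{lem}

\begin{proof}
We have $(y|q)_p=\dist(p,q)-(p|y)_q\geq14\delta$. Since $\delta\geq(x|q)_p\geq\min\{(x|y)_p,(y|q)_p\}-\delta$, it follows that $(x|y)_p\leq2\delta$. This gives $p'$, and $q'$ is found symmetrically. They occur in the stated order because $\dist(x,q)\geq\dist(x,p)+n_0-2\delta>\dist(x,p)+2R$.
\end{proof}

\subsection{Profiles}
The following data depend only on $(G,X)$, and not on any subgroups.

\begin{defn}
The \emph{profile} of $m\in G$ consists of
\begin{enumerate}
\item[(P1)] the syntactic class, for the language of geodesics, of a geodesic word for $m$;
\item[(P2)] the two-sided type $\tau_{2R}(m)$;
\item[(P3)] the set $\{(c,c')\in B_{4R}\times B_{4R}\mid cm=mc'\}$;
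\item[(P4)] whether or not $|m|\geq n_0$.
\end{enumerate}
\end{defn}

The class in (P1) is well defined. Indeed, if $w$ is geodesic, then whether $uwv$ is geodesic depends on $w$ only through the element it represents.

\begin{lem}\label{lem:profile}
The profile is readable.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Ant} and Proposition~\ref{prop:type}, only (P3) needs an argument. Let $w$ be a geodesic word for $m$, and suppose that $cm=mc'$ with $c,c'\in B_{4R}$. The geodesics labelled $w$ that start at $1$ and at $c$ have their initial points within $4R$ of each other, and likewise their endpoints. By hyperbolicity they synchronously fellow travel with a constant $R_1\geq4R$ depending only on $\delta$. That is, $w(i)^{-1}c\,w(i)\in B_{R_1}$ for all $i$.

An automaton can store this conjugate for each $c\in B_{4R}$, discarding $c$ as soon as the conjugate leaves $B_{R_1}$. Its final state determines (P3).
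\end{proof}

\subsection{Choosing the weights}
Let $H,K$ be $\sigma$-quasi-convex, and fix an integer $T>\sigma+2\delta$. We will mark each shortest path from $H$ to $gK$ at distance $T$ from both ends. Marking far from a subgraph in order to obtain a common denominator is a device from \cite{EIZ}, which \cite{Ant} applies to single cosets.

\begin{defn}
Let $\mathcal D$ be a double coset with $|\mathcal D|\geq2T+n_0$. A \emph{marked bridge} of $\mathcal D$ is a triple $(a,m,b)$ with
$$amb\in\mathcal D,\qquad|a|=|b|=T,\qquad|m|=|\mathcal D|-2T.$$
We write $\nu(\mathcal D)$ for the number of marked bridges of $\mathcal D$.
\end{defn}

The number $\nu(\mathcal D)$ is finite, and it is positive because a geodesic word for a shortest element of $\mathcal D$ can be cut in three. Every marked bridge satisfies
\begin{equation}\label{eq:straight}
|Ha|=|a|=T,\qquad|bK|=|b|=T,\qquad|m|\geq n_0,\qquad|amb|=|m|+2T.
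\end{equation}

\begin{lem}\label{lem:pass}
Suppose that $(a,m,b)$ satisfies \eqref{eq:straight}, and put $g=amb$. Every geodesic from a point of $H$ to a point of $gK$ passes within $R$ of $a$ and then within $R$ of $am$. Consequently
\begin{equation}\label{eq:length}
|HgK|=\min_{c,c'\in B_R}\bigl(|Hac|+|c^{-1}mc'|+|c'^{-1}bK|\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $p=a$ and $q=am$, and let $x\in H$. The geodesic $[1,x]$ stays within $\sigma$ of $H$, while $\dist(p,H)=T$. By \eqref{eq:hyp}, $(1|x)_p\geq T-\sigma-\delta>\delta$. Since $p$ lies on a geodesic from $1$ to $q$,
$$0=(1|q)_p\geq\min\{(1|x)_p,(x|q)_p\}-\delta,$$
and therefore $(x|q)_p\leq\delta$. In the same way $\dist(q,gK)=T$ gives $(p|y)_q\leq\delta$ for all $y\in gK$. Now Lemma~\ref{lem:chain} applies.

The sum in \eqref{eq:length} equals $\dist(H,pc)+\dist(pc,qc')+\dist(qc',gK)$. It is always at least $\dist(H,gK)$. Equality holds when $pc$ and $qc'$ lie, in this order, on a shortest path from $H$ to $gK$.
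\end{proof}

\begin{lem}\label{lem:bridges}
For fixed $a,b\in S_T$, the profile of $m$ determines whether $(a,m,b)$ is a marked bridge of $HambK$. If it is, the profile also determines $\nu(HambK)$.
\end{lem}

\begin{proof}
Conditions \eqref{eq:straight} are decided by (P1) and (P4). When they hold, the triple is a marked bridge if and only if $|HambK|-|m|=2T$. By \eqref{eq:length}, this is decided by (P2).

Now let $(a,m,b)$ be a marked bridge of $\mathcal D$, and put $g=amb$. We claim that the marked bridges of $\mathcal D$ are exactly the triples $(a_1,c^{-1}mc',b_1)$ with
\begin{equation}\label{eq:others}
c,c'\in B_{2R},\quad|c^{-1}mc'|=|m|,\quad a_1\in Hac\cap S_T,\quad b_1\in c'^{-1}bK\cap S_T.
\end{equation}
Each such triple has product in $\mathcal D$ and entries of the required lengths, so it is a marked bridge.

Conversely, let $(a_1,m_1,b_1)$ be a marked bridge of $\mathcal D$, and write $ha_1m_1b_1=gk$ with $h\in H$ and $k\in K$. There is a geodesic $\gamma$ from $h$ to $gk$, through $ha_1$ and $ha_1m_1$, whose length is $\dist(H,gK)$. The $i$th vertex of $\gamma$ is at distance exactly $i$ from $H$. By Lemma~\ref{lem:pass}, some vertex $\gamma(i)$ is within $R$ of $a$. As $\dist(a,H)=T$, we get $|i-T|\leq R$. Hence $\gamma(T)=ha_1$ is within $2R$ of $a$. Measuring from $gK$ instead, we find that $ha_1m_1$ is within $2R$ of $am$. Writing $ha_1=ac$ and $ha_1m_1=amc'$ gives $m_1=c^{-1}mc'$ and $b_1=c'^{-1}bk$. This proves the claim.

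The list of quadruples $(c,c',a_1,b_1)$ satisfying \eqref{eq:others} is determined by (P2). Two quadruples $(c,c',a_1,b_1)$ and $(e,e',a_2,b_2)$ give the same triple if and only if $a_1=a_2$, $b_1=b_2$ and
$$(ec^{-1})\,m=m\,(e'c'^{-1}).$$
The last equation is decided by (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition~\ref{prop:count} to the profile. We obtain a matrix $\mathbf A$ and series $Z_\kappa(t)$ that depend only on $(G,X)$. Put $Q_X(t)=\det(I-t\mathbf A)$.

Give each marked bridge of $\mathcal D$ the weight $1/\nu(\mathcal D)$. For a profile $\kappa$, take any $m$ with that profile, and let $\gamma_\kappa$ be the total weight of the marked bridges whose middle entry is $m$. By Lemma~\ref{lem:bridges}, the rational number $\gamma_\kappa$ does not depend on the choice of $m$. Every double coset of length at least $2T+n_0$ has total weight one, so
\begin{equation}\label{eq:main}
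D_{H,K}(t)=\sum_{n<2T+n_0}d_nt^n+t^{2T}\sum_\kappa\gamma_\kappa Z_\kappa(t).
\end{equation}
This proves (1).

For (2), the spectral radius of $\mathbf A$ is $\lambda$. By Perron--Frobenius theory there is $p$ such that every eigenvalue of modulus $\lambda$ is $\lambda$ times a $p$th root of unity. Choose $\lambda_1<\lambda$ larger than the moduli of all other eigenvalues. By \eqref{eq:main}, on each residue class modulo $p$ we have $d_n=P(n)\lambda^n+O(\lambda_1^n)$ for some polynomial $P$. Coornaert's estimate \cite{Coo} gives $0\leq d_n\leq\sharp S_n=O(\lambda^n)$, so $P$ is a non-negative constant.

If $H$ and $K$ have infinite index, then $d_0+\dots+d_n\geq c\,\sharp B_n$ for some $c>0$ and all large $n$, by \cite{GR}. Since $\sharp B_n\geq\lambda^n$, the constants cannot all vanish.
\end{proof}

\section{Contracting subgroups and proof of Theorem \ref{thm:B}}

Outside hyperbolic groups, two geodesics with the same endpoints need not fellow travel. The argument below does not require them to.

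\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $H$ be $C$-contracting, and let $K$ be $\sigma$-quasi-convex with $M$-bounded projections. We may take $C$ and $M$ to be positive integers. Put $N=M(C+1)$. Call $g$ a \emph{candidate} if
$$|Hg|=|gK|=|g|>C+\sigma.$$
By Lemma~\ref{lem:contracting} and Theorem~\ref{thm:Ant}, being a candidate is readable. Every shortest element of a double coset of length greater than $C+\sigma$ is a candidate.

Let $g$ be a candidate, so that $1\in\pi_H(g)$ and $g\in\pi_{gK}(1)$. A geodesic from $g$ to $y\in gK$ stays within $\sigma$ of $gK$, and $\dist(1,gK)>C+\sigma$. It therefore does not pass within $C$ of $1$. Since $H$ is contracting,
\begin{equation}\label{eq:proj}
\pi_H(y)\subseteq B_C\qquad\text{for all }y\in gK.
\end{equation}
We draw two conclusions.

First, suppose that $h\in H$ and $gk\in gK$ realize $\dist(H,gK)$. Then $h\in\pi_H(gk)$, so $|h|\leq C$. Moreover $gk\in\pi_{gK}(h)$. Projecting a geodesic from $1$ to $h$ onto $gK$ gives $|k|\leq N$. Hence all shortest elements of $HgK$ have the form
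\begin{equation}\label{eq:moves}
h^{-1}gk,\qquad h\in H\cap B_N,\quad k\in K\cap B_N.
\end{equation}

Second, let $h\in H\cap gKg^{-1}$. Then $hg\in gK$ and $h\in\pi_H(hg)$, so $|h|\leq C$ by \eqref{eq:proj}. The group $H\cap gKg^{-1}$ is thus finite, and it is trivial because $H$ or $K$ is torsion-free. Hence different pairs $(h,k)$ in \eqref{eq:moves} give different elements.

It follows that, for a candidate $g$, the type $\tau_N(g)$ decides whether $g$ is shortest in $HgK$. If it is, $\tau_N(g)$ also gives the number $\nu(g)$ of shortest elements of $HgK$. Define $F(g)=1/\nu(g)$ for the candidates that are shortest in their double coset, and $F(g)=0$ for all other elements. Then $F$ is readable by Proposition~\ref{prop:type}, and
$$D_{H,K}(t)=\sum_{n\leq C+\sigma}d_nt^n+\sum_{g\in G}F(g)t^{|g|}.$$
The last sum is rational by Proposition~\ref{prop:count}.
\end{proof}

\begin{rem}
The hypothesis on torsion replaces item (P3) of the profile. We do not know whether it can be removed from Theorem~\ref{thm:B}.
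\end{rem}

\section{Right-angled groups and proof of Theorem \ref{thm:C}}

Let $G$ be a right-angled Artin or Coxeter group, and let $X$ consist of the standard generators and their inverses. The graph $\ga$ is the $1$-skeleton of a CAT(0) cube complex, so it has fftp. Here two cosets can be far apart and still have unbounded projections onto one another, so \eqref{eq:proj} fails.

Call letters $s,s'\in X$ \emph{independent} if they commute and $s'\neq s^{\pm1}$. We use the normal form theorem \cite{Green}:
\begin{itemize}
\item a word fails to be geodesic if and only if it contains a subword $sws^{-1}$ in which every letter of $w$ is independent of $s$;
\item two geodesic words for one element differ by interchanges of adjacent independent letters.
\end{itemize}
A \emph{first letter} of $u\in G$ is the first letter of some geodesic word for $u$, and \emph{last letters} are defined likewise. Let $\Lambda(u)$ be the set of letters independent of all the letters in a geodesic word for $u$.

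Let $H,K$ be quasi-convex, and let $Y,Z\subseteq G$ be their convex hulls. By Haglund \cite[Theorem H]{Hag}, $Y$ and $Z$ lie in bounded neighbourhoods of $H$ and $K$. We can therefore choose finite sets $Y_0\subseteq Y$ and $Z_0\subseteq Z$ of representatives for $H\backslash Y$ and $K\backslash Z$.

\begin{defn}
A triple $(y,u,z)\in Y_0\times G\times Z_0$ is \emph{reduced} if $ys\notin Y$ for every first letter $s$ of $u$, and $zs^{-1}\notin Z$ for every last letter $s$ of $u$. It \emph{represents} the double coset $Hyuz^{-1}K$.
\end{defn}

Given $\alpha,\beta\in G$ and $\Lambda\subseteq X$, delete a common first letter of $\alpha$ and $\beta$ that belongs to $\Lambda$, taking the least one in a fixed order. Repeat until there is none. Let $f(\alpha,\beta,\Lambda)$ be the sum of the lengths of the two remaining elements. It is zero exactly when $\alpha=\beta\in\gen\Lambda$; in our applications $\Lambda$ is closed under inverses.

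\begin{lem}\label{lem:raag}
Let $(y,u,z)$ be reduced, and put $g=yuz^{-1}$. If $y\alpha\in Y$ and $z\beta\in Z$, then
$$\dist(y\alpha,gz\beta)=|u|+f(\alpha,\beta,\Lambda(u)).$$
\end{lem}

\begin{proof}
The left-hand side is $|\alpha^{-1}u\beta|$. Represent $\alpha$, $u$ and $\beta$ by geodesic words. If the word $\alpha^{-1}u$ were not geodesic, then $\alpha$ and $u$ would have a common first letter $s$. Convexity of $Y$ would give $ys\in Y$, a contradiction. Similarly, the word $u\beta$ is geodesic.

A cancelling pair in $\alpha^{-1}u\beta$ must therefore have one letter in $\alpha^{-1}$ and one in $\beta$. Such a pair exists exactly when $\alpha$ and $\beta$ have a common first letter $s\in\Lambda(u)$. In that case write $\alpha=s\alpha'$ and $\beta=s\beta'$. Then $\alpha^{-1}u\beta=\alpha'^{-1}u\beta'$. The words $\alpha'^{-1}u$ and $u\beta'$ are still geodesic, being subwords of rearrangements of the previous ones. Repeating this step proves the formula.
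\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Every double coset $HgK$ is represented by a reduced triple. To find one, take points $hy\in Y$ and $gkz\in gZ$ that realize $\dist(Y,gZ)$, with $h\in H$, $k\in K$, $y\in Y_0$ and $z\in Z_0$. Put $u=(hy)^{-1}gkz$. Minimality of the distance makes $(y,u,z)$ reduced.

Now fix a reduced triple $(y,u,z)$, and put $g=yuz^{-1}$ and $\Lambda=\Lambda(u)$. By Lemma~\ref{lem:raag}, $\dist(Y,gZ)=|u|$, and the pairs of points realizing this distance are
$$(y\alpha,gz\alpha),\qquad\alpha\in A=\gen\Lambda\cap y^{-1}Y\cap z^{-1}Z.$$
Each $\alpha\in A$ commutes with $u$, so $(y\alpha)^{-1}gz\alpha=u$.

Let $(y',u',z')$ be another reduced triple for $HgK$, say $hy'u'z'^{-1}=gk$. Applying Lemma~\ref{lem:raag} to it shows that $(hy',gkz')$ realizes $\dist(Y,gZ)$. Hence $u'=u$, $y'\in Hy\alpha$ and $z'\in Kz\alpha$ for some $\alpha\in A$. Conversely, every $\alpha\in A$ gives a reduced triple as in the first paragraph. So the number of reduced triples representing $HgK$ is
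$$\nu(y,z,\Lambda)=\sharp\{(Hy\alpha,Kz\alpha)\mid\alpha\in A\}\leq\sharp Y_0\cdot\sharp Z_0.$$
Since $H\subseteq Y$ and $K\subseteq Z$, Lemma~\ref{lem:raag} also gives
$$|HgK|=|u|+c(y,z,\Lambda),\qquad c(y,z,\Lambda)=\min_{h\in H,\,k\in K}f(y^{-1}h,z^{-1}k,\Lambda).$$
Therefore
$$D_{H,K}(t)=\sum_{(y,u,z)\text{ reduced}}\frac{t^{|u|+c(y,z,\Lambda(u))}}{\nu(y,z,\Lambda(u))}.$$

Consider the function $F(u)=(\Lambda(u),\tau_1(u))$. It is readable, and it does not depend on $H$ or $K$. It determines the first and last letters of $u$, and hence whether $(y,u,z)$ is reduced. Thus $D_{H,K}$ is a finite combination, with coefficients in $\Q[t]$, of the series that Proposition~\ref{prop:count} attaches to $F$. We take $Q(t)=\det(I-t\mathbf A)$.
\end{proof}

\section{An irrational series and proof of Theorem \ref{thm:D}}

In each of the previous proofs a double coset had boundedly many representatives of the kind being counted. In the next example there is no such bound.

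\subsection{The group}
Let $T_r$ denote the $r$-regular tree. We start from the quaternionic lattice $G_0$ associated with the primes $13$ and $5$; see Mozes \cite{Moz} and Burger--Mozes \cite[Section 2.4]{BM}. We use the following properties.
\begin{itemize}
\item $G_0$ is the fundamental group of a one-vertex square complex with universal cover $T_{14}\times T_6$. The link of the vertex is the complete bipartite graph on the $14$ horizontal letters $X_h$ and the $6$ vertical letters $X_v$.
\item The closure of the image of $G_0$ in $\mathrm{Aut}(T_6)$ contains $\mathrm{PSL}_2(\Q_5)$, acting on its Bruhat--Tits tree.
\end{itemize}
The subgroups $K=\gen{X_h}$ and $V_0=\gen{X_v}$ are free. The group $K$ is the stabilizer of the base vertex of $T_6$, and the vertex set of $T_6$ is $G_0/K\cong V_0$. By the second property, $K$ acts transitively on each sphere of $T_6$ about the base vertex.

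Add a vertical generator that commutes with the horizontal ones:
$$G=\gen{G_0,b\mid bx=xb\text{ for all }x\in X_h},\qquad X=X_h\cup X_v\cup\{b^{\pm1}\}.$$
The enlarged square complex again has a complete bipartite link. Hence $\ga(G,X)$ is the $1$-skeleton of $T_{14}\times T_8$, and the vertex set of $T_8$ is $G/K\cong V$, where $V=V_0*\gen b$.

The cosets of $K$ are the horizontal trees, so $K$ is convex and has $1$-bounded projections. As a vertex stabilizer in the locally finite tree $T_8$, it is commensurated. The distance from $K$ to $gK$ is the distance between the corresponding vertices of $T_8$. Thus $d_n$ is the number of $K$-orbits on the sphere of radius $n$ in $T_8$:
\begin{equation}\label{eq:orbits}
d_n=\sum_{w\in V,\ |w|=n}\frac1{\sharp(K\cdot w)}.
\end{equation}

Let $\theta\colon G\to G_0$ be the retraction that kills $b$. It induces a $K$-equivariant map $V\to V_0$. Put
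$$m_n(v)=\sharp\{w\in V\mid|w|=n,\ \theta(w)=v\},\qquad v\in V_0.$$

\subsection{Two estimates}
For real $x$, let $\rho(x)$ be the largest modulus of a root of $z^2-xz+7$. It equals $\sqrt7$ for $|x|\leq2\sqrt7$, and it is strictly increasing for $x\geq2\sqrt7$. Put
$$x_0=2+2\sqrt5,\qquad\rho=\rho(x_0),$$
and note that $x_0>6>2\sqrt7$. The next computation is the one behind Grigorchuk's cogrowth formula \cite{Gri}.

\begin{lem}\label{lem:spectral}
We have $\|m_n\|_{\ell^2(V_0)}=o(\rho^n)$ and $\lim_n m_n(1)^{1/n}=\rho$.
\end{lem}

\begin{proof}
Let $\Delta\in\Z[V]$ be the sum of the eight letters of $V$. The sum of the elements of $V$ of length $n$ is $P_n(\Delta)$, where
$$\sum_{n\geq0}P_n(x)t^n=\frac{1-t^2}{1-xt+7t^2}.$$
On $\ell^2(V_0)$, right multiplication by $\theta(\Delta)$ is the adjacency operator of $T_6$ plus twice the identity. By Kesten \cite{Kes}, its spectral measure $\mu$ at the base vertex has no atoms and has support $[2-2\sqrt5,x_0]$. We have
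$$\|m_n\|_2^2=\int P_n^2\,d\mu,\qquad m_n(1)=\int P_n\,d\mu.$$

Let $z_+,z_-$ be the roots of $z^2-xz+7$. Then $P_n=U_n-U_{n-2}$, where $U_n=\sum_{i=0}^nz_+^iz_-^{n-i}$ and $U_{-1}=U_{-2}=0$. On $[2-2\sqrt5,6]$ this gives
$$|P_n(x)|\leq2(n+1)\rho(6)^n.$$
On $[6,x_0]$ the roots are positive and bounded away from each other. Taking $z_+=\rho(x)$ to be the larger one, we have $z_+^n\leq U_n\leq z_+^n/(1-z_-/z_+)$ and $U_{n-2}\leq U_n/z_+^2$. Hence there is $C$ with
$$C^{-1}\rho(x)^n\leq P_n(x)\leq C\rho(x)^n\qquad(6\leq x\leq x_0).$$

So the functions $\rho^{-n}P_n$ are uniformly bounded on the support of $\mu$, and they tend to zero except at $x_0$. The first claim follows by dominated convergence. The second follows from the same estimates, because every neighbourhood of $x_0$ has positive measure.
\end{proof}

\begin{lem}\label{lem:stab}
Let $K_r$ be the finite index subgroup of $K$ that fixes the ball of radius $r$ in $T_6$ pointwise. If $w\in V$ and $|\theta(w')|\leq r$ for all prefixes $w'$ of $w$, then $K_r$ fixes the vertex $w$ of $T_8$.
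\end{lem}

\begin{proof}
Let $k\in K_r$. We show by induction on the prefix $w'$ that $k'=w'^{-1}kw'$ lies in $K$. Assume this, and let $y$ be the next letter of $w$. If $y=b^{\pm1}$, then $y^{-1}k'y=k'\in K$. If $y\in X_v$, then $y^{-1}k'y$ lies in $G_0$ and so equals its image under $\theta$. That image is $\theta(w'y)^{-1}k\,\theta(w'y)$, which lies in $K$ because $k$ fixes the vertex $\theta(w'y)$ of $T_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The orbit $K\cdot w$ maps onto the sphere of radius $|\theta(w)|$ in $T_6$, so it has at least $5^{|\theta(w)|}$ elements. By \eqref{eq:orbits}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:spectral},
\begin{equation}\label{eq:upper}
d_n\leq\sum_{v\in V_0}m_n(v)5^{-|v|}\leq\|m_n\|_2\Bigl(\sum_{v\in V_0}25^{-|v|}\Bigr)^{1/2}=o(\rho^n).
\end{equation}

For a lower bound, fix $r\geq1$. Let $W$ be the set of reduced words of length $r$ in $V\cap\ker\theta$, so that $\sharp W=m_r(1)$. For any $w,w'\in W$, at least four letters $x\in X_v$ make the word $w\,xbx^{-1}\,w'$ reduced. Joining $j$ words of $W$ by such connectors gives at least $m_r(1)^j$ distinct reduced words of length $j(r+3)-3$. Lemma~\ref{lem:stab} applies to all of them, so \eqref{eq:orbits} yields
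$$d_{j(r+3)-3}\geq\frac{m_r(1)^j}{[K:K_r]}.$$
Hence $\limsup d_n^{1/n}\geq m_r(1)^{1/(r+3)}$ for every $r$. By Lemma~\ref{lem:spectral} and \eqref{eq:upper}, the radius of convergence of $D_{K,K}$ is exactly $1/\rho$.

The coefficients are non-negative, so $1/\rho$ is a singular point by Pringsheim's theorem. If the series were rational, this point would be a pole. But \eqref{eq:upper} implies that $(1-\rho t)D_{K,K}(t)\to0$ as $t\uparrow1/\rho$, which excludes a pole.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Free groups, surface groups and hyperbolic 3-manifolds}
In a free group or a closed hyperbolic surface group, every finitely generated subgroup is quasi-convex. Theorem~\ref{thm:A} therefore applies to all pairs of them. For general hyperbolic groups, finite generation is not enough. One sees this by combining the realization result of \cite{GR} with Stoll's finitely presented groups of transcendental growth series \cite{Stoll}. For closed hyperbolic $3$-manifolds it is again enough.

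\begin{cor}
Let $G$ be the fundamental group of a closed hyperbolic $3$-manifold, with any finite symmetric generating set. Then $D_{H,K}(t)$ is rational for all finitely generated $H,K\leqslant G$.
\end{cor}

\begin{proof}
By tameness \cite{Agol,CG} and the covering theorem \cite{Can}, a finitely generated subgroup is quasi-convex or a virtual fibre. Since $D_{H,K}=D_{K,H}$, Theorem~\ref{thm:A} reduces us to the case where $H$ is a virtual fibre. Then there are a normal finite index subgroup $G_1\leqslant G$ and an epimorphism $G_1\to\Z$ whose kernel $H_1$ has finite index in $H$. As $\Z$ is torsion-free, $H_1=H\cap G_1$, so $H_1$ is normal in $H$.

Choose $z\in G_1$ mapping to $1\in\Z$, and a finite transversal $\{g_i\}_{i\in I}$ for $G_1$. Identify $H_1\backslash G$ with $\Z\times I$ by $(n,i)\mapsto H_1z^ng_i$. Right multiplication by a fixed element of $G$ has the form $(n,i)\mapsto(n+c_i,i')$. The finite group $H/H_1$ acts on the left by maps of the form $(n,i)\mapsto(\pm n+c_i,i')$.

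Apply Parikh's theorem to words in $X$ and to words in generators of $K$. It shows that the length of the coset $(n,i)$ is definable in Presburger arithmetic, and so is the relation of lying in the same $(H,K)$-double coset. In each double coset, select the lexicographically least among the finitely many shortest $H_1$-cosets. The selected cosets of length $\ell$ form a Presburger family of finite sets with parameter $\ell$. The number of elements of such a family is eventually quasi-polynomial \cite{Woods}, so $D_{H,K}$ is rational.
\end{proof}

\subsection{Parabolic subgroups of relatively hyperbolic groups}
Let $G$ be finitely generated and hyperbolic relative to subgroups $H_1,\dots,H_r$, each of which has fftp for some finite generating set. Antol\'in and Ciobanu \cite{AC} showed that $G$ then has a finite generating set with fftp. The subgroups $H_i$ are contracting in every locally finite Cayley graph of $G$, by Sisto \cite{Sis}. Lemma~\ref{lem:contracting} and Theorem~\ref{thm:B} give the following.

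\begin{cor}
If such a group $G$ is torsion-free, then it has a finite generating set for which all the series $D_{H_i,H_j}(t)$ are rational.
\end{cor}

Virtually abelian groups have generating sets with fftp \cite{NS}. The corollary therefore applies to finite volume hyperbolic manifolds, where these series count the geodesics running from one cusp to another by word length.

\end{document}
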